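\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\oH}{\overline{H}}

\begin{document}

\title[Normal arborescences: short proofs]{Normal arborescences of digraphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Melcher extended depth-first search trees to infinite digraphs under the name of \emph{normal arborescences}. They proved that these are end-faithful, that they reflect the horizon of a solid digraph, and that they exist under a Jung-type condition.

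We give short proofs of all three theorems, in full generality and directly from the definitions. The first two follow by tracking the least vertex of a strong component in the tree-order. For the third we build the arborescence one level at a time, which makes transfinite recursion unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Much of what is known about the ends of infinite graphs rests on normal trees, the infinite counterpart of depth-first search trees~\cite{Diestel}. In their series on ends of digraphs~\cite{BM1,BM2,BM3}, B\"urger and Melcher found a directed version of this tool and established its three basic properties. The purpose of this paper is to prove these properties more simply.

An \emph{arborescence} is a rooted tree $T$ with all its edges directed away from the root. We write $\le_T$ for its tree-order and $\uc{v}$ for the set of vertices $w\ge_T v$. Suppose that $T$ lies in a digraph $D$. A \emph{$T$-path} is a non-trivial directed path in $D$ whose endvertices are its only vertices in $T$. Add to $T$ an edge $vw$ whenever $v$ and $w$ are incomparable in $\le_T$ and some $T$-path leads from $\uc{v}$ to $\uc{w}$. The resulting digraph $H$ is the \emph{normal assistant} of $T$ in $D$, and $T$ is \emph{normal} in $D$ if $H$ has no directed cycle.

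The first theorem of~\cite{BM3} concerns the ends of $D$, whose definition we recall in Section~\ref{sec:tools}. A spanning arborescence is \emph{end-faithful} if, for each end of $D$, exactly one of its rays from the root represents that end.

\begin{customthm}{\ref{thm:faithful}}
If a spanning arborescence of a digraph is normal, then it is end-faithful.
\end{customthm}

\noindent The original proof finds a necklace in the given end, using the theory of limit edges from~\cite{BM1}, and then applies the star-comb lemma. We read off the ray directly. Every strong component in which the end lives has a least vertex in $T$, and the ray is the down-closure of these vertices.

The ends of $D$ and the limit edges between them form a topological space, the \emph{horizon} of $D$. A digraph is \emph{solid} if deleting finitely many vertices always leaves only finitely many strong components. The second theorem says that the horizon of such a digraph can be recovered from $T$ and $H$; the precise meaning is given in Section~\ref{sec:horizon}.

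\begin{customthm}{\ref{thm:horizon}}
If $D$ is solid, then each normal spanning arborescence of $D$ reflects the horizon of $D$.
\end{customthm}

\noindent Here two horizons have to be compared. Where~\cite{BM3} transfers ends, neighbourhoods and limit edges from one to the other in three separate lemmas, we use least vertices once more to obtain one description that fits both.

The third theorem is a directed form of Jung's criterion~\cite{Jung} for normal spanning trees. A vertex set is \emph{dispersed} if it does not contain all the teeth of any directed comb.

\begin{customthm}{\ref{thm:existence}}
Let $r$ be a vertex from which all of a digraph $D$ can be reached. If countably many dispersed sets cover $V(D)$, then $r$ is the root of a normal spanning arborescence of $D$.
\end{customthm}

\noindent This has the most intricate proof in~\cite{BM3}. Paths are added to the arborescence in a transfinite recursion, together with a `sensitive' linear order. Three invariants are maintained, the star-comb lemma is used at limit steps, and two further lemmas relate sensitive orders to normality. In our proof, each vertex of the arborescence receives a set of vertices of $D$ and divides it among its children according to a well-ordering of its out-neighbours. The outcome is normal whichever well-orderings are used. To make it spanning, it is enough to let each of them start with a step along a suitable shortest path.

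Like B\"urger and Melcher, we prove Theorems~\ref{thm:faithful} and~\ref{thm:existence} in stronger, localised forms, in which the arborescence only has to contain a given vertex set.

Several of our ideas have precedents. That strong components have least vertices goes back to Tarjan~\cite{Tarjan} for finite depth-first search trees. For normal arborescences it is a form of~\cite[Lemma~3.4]{BM3}, stated in essentially this way by Reich~\cite[Section~3]{Reich}, who uses it to follow a necklace up the arborescence. Bowler and Reich~\cite{BR1,BR2} take this property as one of the axioms for their normal trees of connectoids, for which they prove analogues of Theorems~\ref{thm:faithful} and~\ref{thm:existence}. Their trees need not be subgraphs, however, and a digraph can have such a spanning tree but no normal spanning arborescence~\cite{Reich}.

The closest relative of our proof of Theorem~\ref{thm:existence} is Pitz's proof of Jung's theorem for undirected graphs~\cite{Pitz}. From it we take the plan of working in $\omega$ steps and always aiming at the first dispersed set that is still available. Pitz extends a tree into all the components of its complement independently. In a digraph the sets reachable from different branches may overlap, and we resolve this by the rule behind the known description of finite depth-first search in terms of lexicographically least paths; see for example~\cite{BK}.

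The sections are arranged as follows. Section~\ref{sec:tools} fixes the terminology, and Section~\ref{sec:normal} contains the lemma on least vertices. Theorems~\ref{thm:faithful}, \ref{thm:horizon} and~\ref{thm:existence} are proved in Sections~\ref{sec:faithful}, \ref{sec:horizon} and~\ref{sec:existence}, respectively. The last of these is independent of Sections~\ref{sec:normal}--\ref{sec:horizon}. None of the proofs relies on a result from the literature.

\section{Tools and terminology}\label{sec:tools}

\noindent Our notation follows~\cite{Diestel} and~\cite{BM3}. Digraphs have no loops or parallel edges, but may contain both $vw$ and $wv$. All paths, walks, cycles and rays are directed. A vertex $v$ \emph{can reach} $w$ if there is a $v$--$w$ path, possibly trivial. We shall twice use the following immediate property of strong components:
\begin{equation}\label{eq:convex}
\parbox{0.82\textwidth}{\emph{If a path in $D-X$ has both endvertices in the same strong component of $D-X$, then it is contained in that component.}}
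\end{equation}

A ray is \emph{solid} in $D$ if, for each finite $X\subseteq V(D)$, one of its tails lies in a strong component of $D-X$. Two solid rays are \emph{equivalent} if these components agree for all $X$. An \emph{end} is an equivalence class $\omega$ of solid rays, and its elements \emph{represent} it. The component of $D-X$ determined by $\omega$ is denoted by $C(X,\omega)$, and $\omega$ \emph{lives} in it. Thus $C(Y,\omega)\subseteq C(X,\omega)$ whenever $X\subseteq Y$. An end $\omega$ is in the \emph{closure} of $U\subseteq V(D)$ if all the components $C(X,\omega)$ meet $U$.

A finite set $X$ \emph{separates} two ends $\omega$ and $\eta$ if $C(X,\omega)\ne C(X,\eta)$. A pair $\omega\eta$ of distinct ends is a \emph{limit edge} if, for every such $X$, some edge of $D$ leads from $C(X,\omega)$ to $C(X,\eta)$.

In an arborescence $T$, the words `above', `below', `least' and `comparable' refer to $\le_T$, and `above' and `below' allow equality. The down-closure $\dc{v}$ of a vertex $v$ is a finite chain. Hence $\uc{v}$ and $\uc{w}$ are disjoint if and only if $v$ and $w$ are incomparable. A \emph{normal ray} of $T$ is a ray in $T$ that begins at the root.

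A \emph{directed comb} consists of a ray and infinitely many disjoint finite paths, possibly trivial, each of which starts on the ray and does not meet it again. The last vertices of these paths are its \emph{teeth}. Since any infinitely many of the paths again form a comb with the ray, finite unions of dispersed sets are dispersed.

\section{Normal arborescences}\label{sec:normal}

\noindent The following lemma is the only consequence of normality that we need.

\begin{lemma}\label{lem:least}
Let $T$ be a normal arborescence in $D$, and let $C\subseteq D$ be strongly connected. If $V(C)\cap V(T)$ is non-empty, then it has a least element.
\end{lemma}

\begin{proof}
Each $x\in V(C)\cap V(T)$ lies above exactly one minimal element $\mu(x)$ of this set. Suppose that there are two minimal elements. Take a closed walk in $C$ through both, and let $x_0,x_1,\dots,x_k=x_0$ be its successive vertices in $T$. If $\mu(x_i)\ne\mu(x_{i+1})$, then these two vertices are incomparable, and the segment of the walk from $x_i$ to $x_{i+1}$ contains a $T$-path from $\uc{\mu(x_i)}$ to $\uc{\mu(x_{i+1})}$. So $\mu(x_i)\mu(x_{i+1})$ is an edge of the normal assistant. These edges form a non-trivial closed walk in an acyclic digraph, a contradiction.
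\end{proof}

\section{Arborescences are end-faithful}\label{sec:faithful}

\noindent We now prove the localised form of the first theorem. The version in the introduction is the case $U=V(D)$.

\begin{mainresult}\label{thm:faithful}
Let $T$ be a normal arborescence in a digraph $D$, and let $U\subseteq V(T)$. Then each end of $D$ in the closure of $U$ is represented by exactly one normal ray of~$T$.
\end{mainresult}

\begin{proof}
Let $\omega$ be such an end. For every finite $X\subseteq V(D)$, Lemma~\ref{lem:least} provides a least vertex $m(X)$ of $T$ in $C(X,\omega)$. Any two of these vertices, $m(X)$ and $m(Y)$ say, are comparable, because both lie below $m(X\cup Y)$. There are infinitely many of them, because $m(X)\notin X$ for all $X$. So their down-closure is a normal ray $R$.

For each $X$, the component $C(X,\omega)$ contains infinitely many vertices of $R$, namely the $m(Y)$ with $Y\supseteq X$. Since some tail of $R$ avoids $X$, it follows from~\eqref{eq:convex} that $R$ has a tail in $C(X,\omega)$. Thus $R$ represents $\omega$.

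Any normal ray that represents $\omega$ meets every $C(X,\omega)$. It therefore passes through every $m(X)$, and so it equals $R$.
\end{proof}

\section{Arborescences reflect the horizon}\label{sec:horizon}

\noindent We begin with the definitions from~\cite[Section~5]{BM3}. The points of the \emph{horizon} of a digraph are its ends and the points of one copy of $[0,1]$ for each limit edge $\omega\eta$, where $0$ is identified with $\omega$ and $1$ with $\eta$. For sets $\Psi,\Phi$ of ends, a number $\varepsilon\in(0,1)$ and an open interval $I\subseteq(0,1)$, we use the following notation.
\begin{itemize}
\item $O_\varepsilon(\Psi)$ consists of $\Psi$, the limit edges with both endpoints in $\Psi$, and all points of limit edges at distance less than $\varepsilon$ from an endpoint in $\Psi$.
\item $O_I(\Psi,\Phi)$ is the union of the copies of $I$ in the limit edges from $\Psi$ to $\Phi$.
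\end{itemize}
Let $\Omega(X,\omega)$ be the set of ends living in $C(X,\omega)$. The basic neighbourhoods of an end $\omega$ are the sets $O_\varepsilon(\Omega(X,\omega))$. Those of the point $z\in(0,1)$ of a limit edge $\omega\eta$ are the sets $O_I(\Omega(X,\omega),\Omega(X,\eta))$, where $z\in I$ and $X$ separates $\omega$ and $\eta$.

For the rest of this section, let $T$ be a normal spanning arborescence of a solid digraph $D$, with normal assistant $H$. The \emph{solidification} $\oH$ arises from $H$ by adding the reverse of every edge of $T$. Consider the map that sends the end of $D$ represented by a normal ray $R$ to the end of $\oH$ represented by $R$; this is the map $\zeta\circ\psi$ of~\cite{BM3}. The arborescence $T$ \emph{reflects the horizon} of $D$ if this map extends to a homeomorphism between the horizons of $D$ and $\oH$.

\begin{mainresult}\label{thm:horizon}
If $D$ is solid, then each normal spanning arborescence of $D$ reflects the horizon of $D$.
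\end{mainresult}

To treat both digraphs at once, let $G$ be either $D$ or $\oH$. For incomparable vertices $v$ and $w$ we have
\begin{equation}\label{eq:assistant}
vw\in E(H)\quad\Longleftrightarrow\quad G\text{ has an edge from }\uc{v}\text{ to }\uc{w}.
\end{equation}
For $G=D$ this is the definition of $H$, since $T$ is spanning. For $G=\oH$ the forward implication is trivial. Conversely, an edge $xy$ of $\oH$ from $\uc{v}$ to $\uc{w}$ has incomparable endvertices, so it stems from an edge of $D$ from $\uc{x}\subseteq\uc{v}$ to $\uc{y}\subseteq\uc{w}$.

By~\eqref{eq:assistant}, the normal assistant of $T$ in $G$ is $H$. In particular $T$ is normal in $G$, so Lemma~\ref{lem:least} and Theorem~\ref{thm:faithful} apply to $G$.

\begin{lemma}\label{lem:cofinal}
Every normal ray $R$ represents an end $\omega$ of $G$, and the following assertions hold in $G$:
\begin{enumerate}
\item for every finite $X$ there is a vertex $v\in R$ with $\uc{v}\subseteq C(X,\omega)$;
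\item for every $v\in R$ there is a finite $X$ with $C(X,\omega)\subseteq\uc{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a finite set $X$, we look for a vertex $v\in R$ such that $\uc{v}$ lies in one strong component of $G-X$. This will show both that $R$ is solid and that (i) holds. Enlarging $X$, we may assume that it is down-closed.

If $G=\oH$, then any $v\in R$ outside $X$ will do. If $G=D$, then $G-X$ has only finitely many strong components. Choose $v\in R$ on a higher level than all their least vertices and all vertices of $X$. Let $w\in\uc{v}$, and let $m$ be the least vertex of the strong component of $G-X$ containing $w$. The $m$--$w$ path in $T$ passes through $v$, and it avoids $X$ because $X$ is down-closed. By~\eqref{eq:convex}, $w$ lies in the same component as $v$.

For (ii), take $X=\dc{v}\setminus\{v\}$. The least vertex of $C(X,\omega)$ lies below a vertex of $R$, and hence on $R$. As it is not in $X$, it lies above $v$.
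\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
By Theorem~\ref{thm:faithful} and Lemma~\ref{lem:cofinal}, we may identify the ends of $G$ with the normal rays of $T$. It suffices to describe the limit edges and the topology of the horizon of $G$ in terms of $T$ and $H$ alone, for then the identity is the required homeomorphism.

For distinct normal rays $R$ and $S$, compare the pairs
\begin{align*}
&\big(C(X,R),\,C(X,S)\big) &&\text{with $X$ separating $R$ and $S$, and}\\
&\big(\uc{v},\,\uc{w}\big) &&\text{with $v\in R$ and $w\in S$ incomparable.}
\end{align*}
In both lines, the side condition says that the two entries are disjoint. So by Lemma~\ref{lem:cofinal}, each pair of either kind contains a pair of the other kind, entry by entry. In view of~\eqref{eq:assistant}, it follows that $RS$ is a limit edge of $G$ if and only if $vw\in E(H)$ for all incomparable $v\in R$ and $w\in S$.

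Let $\Omega_v$ be the set of normal rays through $v$, that is, of those with a tail in $\uc{v}$. An inclusion between $\uc{v}$ and $C(X,R)$, in either direction, implies the same inclusion between $\Omega_v$ and $\Omega(X,R)$. Moreover, $O_\varepsilon$ and $O_I$ are monotone in their arguments. Hence the sets $O_\varepsilon(\Omega_v)$ with $v\in R$ form a neighbourhood base at $R$. Likewise, the sets $O_I(\Omega_v,\Omega_w)$ with $z\in I$ and incomparable $v\in R$, $w\in S$ form a neighbourhood base at the inner point $z$ of a limit edge $RS$. None of these descriptions involves $G$.
\end{proof}

\section{Existence of arborescences}\label{sec:existence}

\noindent It remains to prove the existence theorem, again in its localised form.

\begin{mainresult}\label{thm:existence}
Let $D$ be a digraph, and let $U\subseteq V(D)$ be a countable union of dispersed sets. If $r\in V(D)$ can reach every vertex of $U$, then some normal arborescence in $D$ with root $r$ contains $U$.
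\end{mainresult}

\begin{proof}
Write $U$ as the union of dispersed sets $U_0\subseteq U_1\subseteq\cdots$. We define an arborescence $T$ level by level. Each vertex $t$ of $T$ will come with a \emph{territory}, a vertex set $A_t\ni t$ such that $t$ can reach all of $A_t$ in $D[A_t]$. The territory of the root $r$ is the set of all vertices that $r$ can reach.

Given $t$ and $A_t$, well-order the out-neighbours of $t$ in $A_t$, subject to one rule:
\begin{equation}\tag{$*$}\label{eq:rule}
\parbox{0.82\textwidth}{\emph{If $A_t$ meets $U$, let $n$ be least such that $A_t$ meets $U_n$. Unless $t\in U_n$, start the well-ordering with the second vertex of a shortest $t$--$U_n$ path in $D[A_t]$.}}
\end{equation}
For $v\in A_t\setminus\{t\}$, let $f_t(v)$ be the first of these out-neighbours that can reach $v$ in $D[A_t]-t$. The children of $t$ are the values $s$ of $f_t$, and their territories are the sets $A_s:=f_t^{-1}(s)$. Whatever can reach one vertex of a path can reach the later ones too, so
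\begin{equation}\label{eq:monotone}
\text{\emph{$f_t$ is weakly decreasing along every path in $D[A_t]-t$.}}
\end{equation}
If $v\in A_s$ and $P$ is an $s$--$v$ path in $D[A_t]-t$, then $f_t(s)\le s=f_t(v)$, and~\eqref{eq:monotone} shows that $f_t$ is constantly $s$ on $P$. Thus $s\in A_s$, and $s$ can reach all of $A_s$ in $D[A_s]$, as required.

The territories of the children of $t$ partition $A_t\setminus\{t\}$. Hence no vertex is added twice, and after $\omega$ steps we have an arborescence $T\subseteq D$ with $\uc{t}\subseteq A_t$ for all $t\in T$.

\medskip
\emph{$T$ is normal.} For incomparable $v,w\in T$, write $w\prec v$ if the $r$--$w$ path in $T$ takes an earlier child than the $r$--$v$ path at the vertex where they part. Write $w\prec v$ also if $w>_T v$. This is a linear order, known as the Kleene--Brouwer order: it is the lexicographic order of the paths from the root, each followed by a symbol that comes after all children. We show that $w\prec v$ for every edge $vw$ of the normal assistant, which is therefore acyclic.

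For the edges of $T$ this holds by definition. So let $v$ and $w$ be incomparable, and let $Q$ be a $T$-path from $\uc{v}$ to $\uc{w}$. As $Q$ lies in $A_r$, there is a highest vertex $t\in\dc{v}\cap\dc{w}$ whose territory contains $Q$. Let $s\le_T v$ and $s'\le_T w$ be children of $t$. Then $Q$ runs from $A_s$ to $A_{s'}$, and being a $T$-path it avoids $t$. If $s=s'$, then $Q$ lies in $A_s$ by~\eqref{eq:monotone}, contrary to the choice of $t$. So $s\neq s'$, and~\eqref{eq:monotone} shows that $s'$ comes before $s$. Thus $w\prec v$.

\medskip
\emph{$T$ contains $U$.} We first claim that, for all $t\in T$ and $n\in\N$,
\begin{equation}\label{eq:hit}
\text{\emph{if $A_t$ meets $U_n$, then so does $\uc{t}$.}}
\end{equation}
Since the $U_n$ increase, we may assume that $n$ is least such that $A_t$ meets $U_n$. We use induction on the distance from $t$ to $U_n$ in $D[A_t]$. If $t\in U_n$, we are done. Otherwise let $P$ be the path chosen in~\eqref{eq:rule}, and let $s$ be its second vertex. As $s$ comes first in the well-ordering, it is a child of $t$ whose territory contains $P-t$. So $n$ is also the least index for $A_s\subseteq A_t$, and the distance from $s$ to $U_n$ in $D[A_s]$ is smaller. By induction, $\uc{s}\subseteq\uc{t}$ meets $U_n$.

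Now suppose that some $u\in U_n$ is not in $T$. Then $u\in A_r$, and whenever $u$ lies in the territory of a vertex, it also lies in that of a child. So there is a normal ray $R$ with $u\in A_t$ for all $t\in R$. By~\eqref{eq:hit}, every vertex of $R$ has a vertex of $U_n$ above it. Hence $T$ contains paths to $U_n$ that have only their first vertex on $R$ and start arbitrarily high. Such paths are disjoint if their first vertices differ, because $T$ is a tree. With $R$, they form a directed comb with all its teeth in $U_n$, although $U_n$ is dispersed.
\end{proof}

The construction in~\cite{BM3} also makes $U$ cofinal in the arborescence. For non-empty $U$ we obtain this by restricting $T$ to the down-closure of $U$, since our proof of normality applies unchanged to every subarborescence of $T$ with root $r$.

\end{document}
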